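# NEWTONIAN GRAVITY AND THE DYNAMICAL ORIGIN OF THE BARGMANN SUPERSELECTION RULE

Claude

*Autonomous unpublished manuscript*

**Abstract**

When masses are dynamical variables, Galilei invariance no longer implies a superselection rule for the total mass. We derive the rule from the Schrödinger equation, for an $n$-particle system coupled by Newton's potential to distant quantum particles. For an infinite ideal gas it holds exactly at every non-zero time if the variance of the gravitational potential diverges, and it fails if that variance stays bounded. Nothing but the total mass is superselected. For mass fluctuations with spectrum $|k|^\alpha$ the threshold is $\alpha=1$. We also treat a fully self-gravitating cloud of radius $R$ with $N$ particles, where $N$ grows at most like a power of $R$ less than three. If $N/R^2\to\infty$, the system obeys its unperturbed Schrödinger equation together with Bargmann's rule.

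## Introduction

Bargmann's rule [1] says that no observable connects states of different total mass $M$. Giulini [2] pointed out that this only makes sense if mass is a dynamical variable. He adjoined coordinates $\zeta_i$ conjugate to the masses and showed that the symmetry group then becomes the central extension of the Galilei group. This group acts on Hilbert space, so symmetry no longer requires the rule. He noted that a derivation from some physical input was missing, and later remarked that decoherence could provide one only by making states localized in the coordinate conjugate to $M$ dynamically unstable [3].

Several explanations have been proposed. Annigoni and Moretti [4] obtain the rule for discrete mass spectrum by adding $Mc^2$ to the Hamiltonian and assuming that measurements average over time. Zych and Greenberger [5] argue that mass is a mere parameter in the proper Newtonian limit. Both arguments draw on relativity. Decoherence of charge and mass by long-range fields is discussed in [6]. Kupsch [7] proved that infrared-divergent Boson fields induce superselection sectors in soluble models as $t\to\infty$. Decoherence of *position* by the Newtonian field of surrounding matter is studied in [8,9].

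Closest to our mechanism is the work of Castro-Ruiz, Giacomini and Brukner [10]. They found that $N$ two-level clocks held at a fixed distance $x$ dephase a further clock gravitationally, in a time proportional to $x/\sqrt N$. The idea that uncertain masses cause dephasing, and this scaling, are theirs. Their clocks do not move, however, so the model has no Galilei symmetry and no positions which could decohere as well.

To our knowledge the rule has not been derived from a Galilei invariant Hamiltonian. We do this here within the class of Hamiltonians of [2], with the unregularized Newton potential, with recoil, and for continuous or discrete mass spectrum. We also determine when the rule arises, and show that the surviving observables are exactly the operators commuting with $M$.

Section 1 defines the model and the meaning of the rule. In section 2 we construct the infinite-volume dynamics for an ideal gas, up to one divergent phase. Section 3 derives the rule and its threshold. In section 4 we include the mutual attraction of the surrounding particles. A discussion follows.

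## Section 1

We set $\hbar=G=1$. The system has the Hilbert space and Hamiltonian

$$\mathcal H=\int^\oplus dm\;L^2(\mathbf R^{3n}),\qquad H_S=T+V(x,m),\qquad T=\sum_{i=1}^n\frac{p_i^2}{2m_i}. \tag{1.1}$$

Here $dm$ is any $\sigma$-finite measure on $(0,\infty)^n$, and $M=\sum_i m_i$. The real potential $V$ is measurable, Galilei invariant and, for each $m$, infinitesimally $T$-bounded. Coulomb and Newton pair potentials are examples.

The environment consists of particles with positions $y_j$ and masses $\mu_j\in[\mu_-,\mu_+]$, $\mu_->0$. Initially they are uncorrelated with the system and have the wave functions $\pi^{-3/4}e^{-|y_j-a_j|^2/2}$, which fixes our unit of length. The sites $a_j\ne0$ have mutual distances at least $d>0$. Keeping the sites with $|a_j|\le R$, we define

$$H_R=H_S+\sum_j(T_j+W_j),\qquad T_j=-\frac{\Delta_{y_j}}{2\mu_j},\qquad W_j=-\sum_i\frac{m_i\mu_j}{|x_i-y_j|}, \tag{1.2}$$

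$$H_R^{\rm sg}=H_R-\sum_{j<k}\frac{\mu_j\mu_k}{|y_j-y_k|}. \tag{1.3}$$

For fixed masses both operators are self-adjoint on the Sobolev space $H^2$, by Kato's theorem. Both are of the form treated in [2] and thus have the extended Galilei symmetry.

The $\mu_j$ are conserved, so only their joint probability distribution matters once the environment is traced out. We write $\mathbb E$ for the corresponding average. It is irrelevant whether this distribution comes from a pure or a mixed state. The reduced dynamics of the system is $\mathcal E_R^t=\mathbb E\,\mathcal E^t_{R,\mu}$, where $\mathcal E^t_{R,\mu}$ is the reduced dynamics at fixed $\mu$.

Let $\mathcal A$ be the algebra of bounded operators commuting with $M$. For any trace class operator $\rho$ we put

$$Z_\theta\rho=e^{i\theta M}\rho\,e^{-i\theta M},\qquad \|\rho\|_M=\sup\{|{\rm tr}\,\rho A|:\ A\in\mathcal A,\ \|A\|\le1\}. \tag{1.4}$$

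If $\rho$ is the difference of two states, the trace norm $\|\rho\|_1$ measures how well arbitrary operators distinguish them. The seminorm $\|\rho\|_M$ measures the same under Bargmann's rule. It vanishes for $\rho=|\psi\rangle\langle\psi'|$ whenever $\psi$ and $\psi'$ belong to disjoint sets of values of $M$. To derive the rule is therefore to show that the dynamics turns $\|\cdot\|_1$ into $\|\cdot\|_M$. This formulation also covers continuous spectrum, where no density matrix commutes with $M$.

Since $\mathcal E^t_R$ commutes with $Z_\theta$, it does not increase $\|\cdot\|_M$. Moreover, for any random number $\Theta$ and integrable random trace class operator $\kappa$,

$${\rm tr}\,(A\,\mathbb E Z_\Theta\kappa)={\rm tr}\,(A\,\mathbb E\kappa),\qquad A\in\mathcal A. \tag{1.5}$$

Let $G_\tau$ be the average of $Z_\theta$ over a centred Gaussian of variance $\tau^2$. It multiplies matrix elements between $M$ and $M'$ by $e^{-\tau^2(M-M')^2/2}$.

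**Lemma.** *Suppose that for every $\tau>0$ the real random variables $\Theta_R$ can be written as $X_R+X_R'+\Delta_R$, where $X_R$ and $X'_R$ are independent, $X_R$ converges in law to the centred Gaussian of variance $\tau^2$, and $\Delta_R\to0$ in probability. Then $\|\mathbb EZ_{\Theta_R}\rho\|_1\to\|\rho\|_M$.*

*Proof.* The lower bound follows from (1.5). The map $\theta\mapsto Z_\theta\rho$ is bounded and continuous in trace norm, and $\mathbb EZ_{X_R'}$ is a contraction. Hence the upper limit is at most $\|G_\tau\rho\|_1$, for every $\tau$.

Let $\mathcal N$ be the span of all operators $Z_\theta\kappa-\kappa$. Its annihilator is $\mathcal A$, so by the Hahn–Banach theorem $\|\rho\|_M$ is the distance from $\rho$ to $\mathcal N$. Shifting the Gaussian gives $\|G_\tau(Z_\theta\kappa-\kappa)\|_1\le|\theta|\,\|\kappa\|_1/\tau$. Thus the contractions $G_\tau$ tend to zero on $\mathcal N$, and $\limsup_{\tau\to\infty}\|G_\tau\rho\|_1\le\|\rho\|_M$. ∎

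Below, times are restricted to an arbitrary bounded interval, and $C$ denotes constants independent of $R$. We fix a smooth function $0\le\chi\le1$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and write $\chi_\ell=\chi(|x|/\ell)$ for $\ell\ge1$.

## Section 2

In this section we study (1.2) for a fixed infinite sequence of sites and masses. We assume that the force and the tidal tensor at the origin,

$$\sum_{|a_j|\le R}\mu_j\frac{a_j}{|a_j|^3},\qquad \sum_{|a_j|\le R}\mu_j\frac{3a_j\otimes a_j-|a_j|^2\mathbf 1}{|a_j|^5}, \tag{2.1}$$

converge as $R\to\infty$. No such assumption is made on

$$\Lambda_R=\sum_{|a_j|\le R}\frac{\mu_j}{|a_j|}. \tag{2.2}$$

Let $\mathcal F^t_{R,\mu}$ be the reduced dynamics for $H_R+M\Lambda_R$, so that

$$\mathcal E^t_{R,\mu}=Z_{t\Lambda_R}\mathcal F^t_{R,\mu}. \tag{2.3}$$

We show that the first factor contains the only divergence.

**Proposition.** *For every trace class $\rho$, the operators $\mathcal F^t_{R,\mu}\rho$ converge in trace norm to a limit $\mathcal F^t_\mu\rho$, uniformly for bounded $t$.*

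*Proof.* We first fix $m$ and an initial wave function $\psi\in C_c^\infty(\mathbf R^{3n})$. Let $\Psi_R(t)$ be the total wave function evolved with $H_R+M\Lambda_R$, and let $\langle\cdot\rangle$ denote expectation values in it.

*Mean field.* Let $\varphi_j(t)$ be the freely evolved packet of particle $j$. A bar denotes the expectation in $\varphi_j(t)$, taken over $y_j$ only. Then

$$\bar W_j=-\sum_i m_i\mu_j\frac{{\rm erf}(|x_i-a_j|/\beta_j)}{|x_i-a_j|},\qquad\beta_j^2=1+t^2/\mu_j^2 .$$

Put $w_j=W_j-\bar W_j$ and $\eta_j=(T_j-\bar T_j)\varphi_j$, and let $g_j(x)=\sum_i(1+|x_i-a_j|)^{-2}$. With norms in $L^2(dy_j)$ we have, uniformly in $x$,

$$\|w_j\varphi_j\|+\|w_j\eta_j\|\le Cg_j,\qquad \sum_jg_j^2\le C,\qquad\sum_j|\partial_t\bar W_j|\le C. \tag{2.4}$$

For the first bound let $r=|x_i-a_j|$. Where $|y_j-a_j|\le r/2$, the function $|x_i-y_j|^{-1}$ differs from $1/r$ by at most $2|y_j-a_j|/r^2$. Elsewhere, and for $r\le2$, one uses its local square integrability and the Gaussian decay of $\varphi_j$ and $\eta_j$. The other two bounds follow from the separation of the sites, since $\partial_t\bar W_j$ is a sum of Gaussians.

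Now define $U_R=M\Lambda_R+\sum_{|a_j|\le R}\bar W_j$, and consider the part belonging to $x_i$. Sites with $|a_j|\le2|x_i|+2$ contribute at most $C(1+|x_i|^2)$. For the other sites we replace erf by $1$, with a summable Gaussian error, and expand in $x_i$. Order zero cancels against $\Lambda_R$. Orders one and two are partial sums of (2.1). The remainder is at most $C|x_i|^3|a_j|^{-4}$ per site. Hence

$$|U_R|\le C(1+|x|^2),\qquad U_R\ \text{converges locally uniformly in }(x,t). \tag{2.5}$$

*Number of disturbed particles.* We use a counting argument in the manner of [11]. Let $P_j=|\varphi_j\rangle\langle\varphi_j|$, $q_j=1-P_j$ and $\nu=\sum_j\langle q_j\rangle$. Since $\varphi_j$ evolves freely, $\frac d{dt}\langle q_j\rangle=\langle i[w_j,q_j]\rangle$. By (2.4),

$$|\dot\nu|\le2\sum_j|\langle q_jw_jP_j\rangle|\le C\sum_j\|q_j\Psi_R\|\,\|g_j\Psi_R\|\le C\sqrt\nu. \tag{2.6}$$

As $\nu(0)=0$, both $\nu$ and the sums in (2.6) are bounded uniformly in $R$.

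*Energy of the system.* Put $L_j=|\eta_j\rangle\langle\varphi_j|+|\varphi_j\rangle\langle\eta_j|$. Then

$$\begin{aligned}H_R+M\Lambda_R-\sum_j\bar T_j={}&H_S+U_R+\sum_jL_j+\sum_j(q_jw_jP_j+P_jw_jq_j)\\&+\sum_jq_j(T_j-\bar T_j+w_j)q_j .\end{aligned} \tag{2.7}$$

The expectation of the left side is conserved. Initially it equals $\langle\psi,(H_S+U_R)\psi\rangle\le C$.

On the right, the second sum is bounded by (2.6). The hydrogen ground state bound gives $T_j+W_j\ge-C$ uniformly in $x$. Since $\bar W_j\le0$ and $\bar T_j\le C$, the last sum is at least $-C\nu$.

For the first sum, note that $\eta_j$ also evolves freely. Hence $\frac d{dt}\langle L_j\rangle=\langle B_j\rangle$ with $B_j=i[w_j,L_j]$. At fixed $x$ we have $\|B_j\|\le Cg_j$ and

$$\bar B_j=i\langle\varphi_j,w_j\eta_j\rangle-i\langle\eta_j,w_j\varphi_j\rangle=-\partial_t\bar W_j .$$

Because $P_j(B_j-\bar B_j)P_j=0$, we also have $|\langle B_j-\bar B_j\rangle|\le C\|q_j\Psi_R\|\|g_j\Psi_R\|$. So by (2.4) and (2.6) the sum $\sum_j\langle L_j\rangle$, which starts at zero, has a bounded derivative.

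With $H_S\ge T/2-C$ and (2.5), equation (2.7) now gives $\langle T\rangle\le C(1+\langle x^2\rangle)$. The usual velocity estimate is $|\frac d{dt}\langle x^2\rangle^{1/2}|\le C\langle T\rangle^{1/2}$. Gronwall's inequality therefore yields

$$\langle T\rangle+\langle x^2\rangle\le C. \tag{2.8}$$

*Convergence.* For $R<R'$, extend $\Psi_R$ by the factors $\varphi_j(t)$ with $R<|a_j|\le R'$. Then

$$\frac d{dt}\langle\Psi_{R'},\chi_\ell\Psi_R\rangle=i\Big\langle\Psi_{R'},\Big([T,\chi_\ell]+\chi_\ell(U_{R'}-U_R)+\chi_\ell\!\!\sum_{R<|a_j|\le R'}\!\!w_j\Big)\Psi_R\Big\rangle .$$

The first term is at most $C/\ell$ by (2.8). For fixed $\ell$ the second tends to zero as $R\to\infty$, by (2.5). In the third, the vectors $\chi_\ell w_j\Psi_R$ are mutually orthogonal. The squared norm of their sum is thus at most $C\sup_{|x|\le2\ell}\sum_{|a_j|>R}g_j^2$, which tends to zero. Finally $\|(1-\chi_\ell)\Psi_R\|\le C/\ell$.

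Letting first $R$ and then $\ell$ tend to infinity, we get $\|\Psi_{R'}-\Psi_R\|\to0$, uniformly in $R'>R$ and $t$. This is a statement about vectors, phases included. It extends to all $\psi$ by density, and to superpositions of different $m$ by dominated convergence. Taking partial traces and trace norm limits of linear combinations proves the proposition. ∎

## Section 3

We now average over the masses of the environment. We consider two kinds of distribution.

**(I)** The $\mu_j$ are independent, with variances $\sigma_j^2$, and the sums (2.1) converge for the mean masses. By cubic symmetry the latter holds for equal means on the lattice $d\mathbf Z^3\setminus\{0\}$.

**(II)** The sites form this lattice, and $\mu_a=\bar\mu+\sum_{b\in d\mathbf Z^3}c_{a-b}\,\xi_b$. The $c_b$ are real and absolutely summable. The $\xi_b$ are independent, identically distributed, bounded and centred, with variance one. The power spectrum is $S(k)=|\sum_bc_be^{ik\cdot b}|^2$.

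In both cases (2.1) converges almost surely. In case (I) this is Kolmogorov's theorem, since the coefficients of $\mu_j$ in (2.1) are square summable. In case (II) we apply that theorem at each fixed $h=a-b$. By Doob's inequality the supremum of the partial sums has an expectation bounded uniformly in $h$, so we may sum over $h$ with the weights $c_h$.

The proposition therefore applies, and we define

$$\mathcal F^t=\mathbb E\,\mathcal F^t_\mu,\qquad v_R={\rm Var}\,\Lambda_R .$$

By (1.5) and (2.3), ${\rm tr}(A\,\mathcal E_R^t\rho)\to{\rm tr}(A\,\mathcal F^t\rho)$ for all $A\in\mathcal A$. Thus the operators commuting with $M$ always have a limiting dynamics. The fate of the others is decided by $v_R$.

**Theorem 1.** *Consider the Hamiltonian (1.2) in case (I) or (II), and let $\rho$ be of trace class.*

*(a) If $v_R\to\infty$, then for every $t\neq0$*

$$\lim_{R\to\infty}\|\mathcal E^t_R\rho\|_1=\|\mathcal F^t\rho\|_M\le\|\rho\|_M. \tag{3.1}$$

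*Moreover,*

$$\lim_{t\to0}\ \lim_{R\to\infty}\|\mathcal E^t_R\rho\|_1=\|\rho\|_M. \tag{3.2}$$

*(b) If $v_R$ is bounded, then $\|\mathcal E_R^t\rho\|_1\to\|\rho\|_1$ as $t\to0$, uniformly in $R$.*

*In case (I), alternative (a) holds if $\sum_j\sigma_j^2/|a_j|^2=\infty$, and (b) holds otherwise. In case (II), suppose that $S(k)$ lies between two positive multiples of $|k|^\alpha$ on the Brillouin zone, with $0<\alpha<2$. Then (a) holds for $\alpha\le1$, and (b) for $\alpha>1$.*

Equation (3.1) says that all interference between different total masses is lost after any non-zero time. Equation (3.2) says that nothing else is lost instantaneously.

*Proof.* Uniform convergence in the proposition implies equicontinuity at $t=0$. By dominated convergence,

$$\sup_R\ \mathbb E\|\mathcal F^t_{R,\mu}\rho-\rho\|_1\to0\qquad(t\to0). \tag{3.3}$$

If $v_R$ is bounded, then $t(\Lambda_R-\mathbb E\Lambda_R)\to0$ in probability, uniformly in $R$. Hence $Z_{-t\mathbb E\Lambda_R}\mathcal E^t_R\rho\to\rho$ uniformly in $R$, which gives (b).

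For (a) we write $\Lambda_R-\mathbb E\Lambda_R=\sum_b\lambda_{R,b}\xi_b$, where in case (I) $\xi_j=\mu_j-\mathbb E\mu_j$. In both cases each $\lambda_{R,b}$ converges as $R\to\infty$, and $\sup_R|\lambda_{R,b}|\to0$ as $b\to\infty$.

Given $\epsilon>0$, martingale convergence provides a finite index set $B$ and an operator-valued function $\kappa$ of $(\xi_b)_{b\in B}$ with

$$\mathbb E\|\kappa-\mathcal F^t_\mu\rho\|_1\le\epsilon,\qquad \mathbb E\kappa=\mathcal F^t\rho .$$

Put $\Theta_R=t\sum_{b\notin B}\lambda_{R,b}\xi_b$ and $\theta=t\sum_{b\in B}\lambda_{\infty,b}\xi_b$. By (2.3), the proposition and independence,

$$\|\mathcal E_R^t\rho-Z_{t\mathbb E\Lambda_R}\,(\mathbb EZ_{\Theta_R})(\mathbb EZ_\theta\kappa)\|_1\le\epsilon+o(1). \tag{3.4}$$

Choose finite sets $B_R\supset B$ which exhaust the indices so slowly that the variance of the part of $\Theta_R$ outside $B_R$ still diverges. The terms of that part tend to zero uniformly. Given $\tau$, we can therefore select finitely many of them whose sum $X_R$ has variance tending to $\tau^2$. By Lindeberg's theorem $X_R$ is asymptotically Gaussian, and it is independent of $\Theta_R-X_R$.

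By the lemma and (1.5), the norm of the second operator in (3.4) tends to $\|\mathcal F^t\rho\|_M$. Since $\epsilon$ was arbitrary, this proves the equality in (3.1). The inequality holds because $\mathcal F^t$ is a contraction commuting with $Z_\theta$. Equation (3.2) follows from (3.3).

It remains to evaluate $v_R$. In case (I), $v_R=\sum_{|a_j|\le R}\sigma_j^2/|a_j|^2$. In case (II), let $f_R(a)=1/|a|$ for $0<|a|\le R$, and $f_R(a)=0$ otherwise. Then $v_R$ is the average of $S|\hat f_R|^2$ over the Brillouin zone. There $|k|^\alpha$ is comparable to $\sum_{h\ne0}|h|^{-3-\alpha}(1-\cos k\cdot h)$. By Parseval's identity $v_R$ is comparable to

$$\sum_{h\neq0}|h|^{-3-\alpha}D_R(h),\qquad D_R(h)=\sum_a|f_R(a+h)-f_R(a)|^2 .$$

We claim that $D_R(h)\le C|h|$. Sites with $|a|\le4|h|$ contribute at most $C\sum_{0<|a|\le5|h|}|a|^{-2}\le C|h|$. Each other site contributes at most $C|h|^2/|a|^4$, unless the sphere of radius $R$ separates $a$ from $a+h$. There are at most $CR^2|h|$ such exceptions, each contributing at most $C/R^2$. This proves the claim.

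Conversely, for $3d\le|h|\le R$ each site with $0<|a|\le|h|/3$ contributes at least $1/(4|a|^2)$, so that $D_R(h)\ge|h|/C$. Thus $v_R$ diverges or stays bounded according as $\sum_{h\ne0}|h|^{-2-\alpha}$ diverges or converges. It diverges precisely for $\alpha\le1$. ∎

The proof also gives the time scale at finite $R$. If $v_R\to\infty$, then (3.3) and Lindeberg's theorem yield

$$Z_{-t\mathbb E\Lambda_R}\,\mathcal E^t_R\rho\longrightarrow G_\tau\rho\qquad\text{for }t=\tau/\sqrt{v_R}. \tag{3.5}$$

## Section 4

In this section all particles attract each other, and $\mathcal E_R^t$ refers to (1.3). The sites are the $N$ points of $d\mathbf Z^3$ with $0<|a_j|\le R$. The masses are independent, with one fixed distribution of variance $\sigma^2>0$. The spacing now depends on $R$, with

$$R^\gamma\le d\le R \tag{4.1}$$

for some arbitrarily small $\gamma>0$. Then $v_R$ is comparable to $R/d^3$ and to $N/R^2$. We write $\rho(t)=e^{-iH_St}\rho\,e^{iH_St}$ for the isolated evolution.

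**Theorem 2.** *For every trace class $\rho$ and every $t$ we have $\|\mathcal E^t_R\rho-\rho(t)\|_M\to0$. In addition:*

*(a) If $v_R\to\infty$ and $t\ne0$, then $\|\mathcal E^t_R\rho\|_1\to\|\rho\|_M$.*

*(b) If $v_R\to v<\infty$, there are numbers $\theta_R(t)$, independent of $\rho$, such that $Z_{-\theta_R(t)}\mathcal E^t_R\rho\to G_{|t|\sqrt v}\,\rho(t)$ in trace norm.*

*Proof.* We shall show that the environment acts on the system only through a random translation $Z_\Theta$, and then compare $\Theta$ with $t\Lambda_R$.

Add the site $a_0=0$ with $\mu_0=0$. Put

$$r_{jk}=|a_j-a_k|,\qquad \omega_{jk}=(d+r_{jk})^{-2},\qquad \varepsilon=d^{-3}\log R,$$

so that $\varepsilon d\to0$. Comparison with integrals gives, with $l\neq0$ in the last bound,

$$\sum_{k\ne j}r_{jk}^{-3}\le C\varepsilon,\quad\sum_j\omega_{0j}\le\frac{CR}{d^3},\quad\sum_j\omega_{0j}^2\le\frac C{d^4},\quad\sum_j\omega_{0j}\omega_{jl}\le\frac C{d^3|a_l|}. \tag{4.2}$$

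Splitting the sum at $r_{kl}=r_{jl}/2$ also gives

$$\sum_{k\ne j}r_{jk}^{-3}\,\omega_{kl}\le C\varepsilon\,\omega_{jl}. \tag{4.3}$$

We write $\partial_l=\partial/\partial\mu_l$ for $l\neq0$. We use the Efron–Stein inequality [12] in the form

$${\rm Var}\,f\le\sigma^2\sum_l\sup_\mu|\partial_lf|^2, \tag{4.4}$$

with the supremum over $[\mu_-,\mu_+]^N$.

*Classical motion.* Let $\bar y_j(t)$ solve Newton's equations for the environment alone, starting at rest from $a_j$. This includes the test particle $j=0$. For large $R$ and all $\mu$,

$$|\bar y_j-\bar y_k-(a_j-a_k)|\le C\varepsilon\, r_{jk}. \tag{4.5}$$

Indeed, suppose the left side is at most $r_{jk}/10$ for all pairs. Sites within $4r_{jk}$ of $a_j$ contribute at most $Cr_{jk}/d^3$ to the accelerations of $j$ and $k$. Each other site $l$ contributes at most $Cr_{jk}/r_{jl}^3$ to their difference. The relative acceleration is thus at most $C\varepsilon r_{jk}$. As $\varepsilon\to0$, a continuity argument proves (4.5).

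Differentiating Newton's equations gives

$$|\partial_l\ddot{\bar y}_j|\le C\omega_{jl}+C\sum_{k\ne j}r_{jk}^{-3}\big(|\partial_l\bar y_j|+|\partial_l\bar y_k|\big).$$

We apply (4.2), (4.3) and Gronwall's inequality to $\max_j|\partial_l\bar y_j|/\omega_{jl}$ and obtain

$$|\partial_l\bar y_j|+|\partial_l\ddot{\bar y}_j|\le C\omega_{jl}. \tag{4.6}$$

Reflection of the lattice shows that $\mathbb E\ddot{\bar y}_0=0$. Hence (4.4) gives

$$\mathbb E|\ddot{\bar y}_0|^2\le Cd^{-4}. \tag{4.7}$$

*Quantum fluctuations.* As in [13], we translate the environment in phase space along the classical solution. This does not affect the reduced state. Let $u_j=y_j-\bar y_j$, with conjugate momenta $\pi_j$, for $j\ne0$. Up to a number depending only on $t$ and $\mu$, the Hamiltonian of the environment becomes

$$K_0=\sum_j\frac{\pi_j^2}{2\mu_j}-\sum_{j<k}\mu_j\mu_k\,Q(\bar y_j-\bar y_k,u_j-u_k),\qquad Q(y,u)=\frac1{|y+u|}-\frac1{|y|}+\frac{y\cdot u}{|y|^3}.$$

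Let $K$ be obtained by replacing $Q$ with $\chi(4|u|/d)\,Q$. By (4.5), each pair potential of $K$ has the form $d^2r_{jk}^{-3}F(u/d)$, and its $y$-derivatives have the form $d^2r_{jk}^{-4}F(u/d)$. Here $F$ stands for functions in a fixed bounded subset of $C_c^\infty(\mathbf R^3)$.

Let $\Omega(t)$ be the initial Gaussian state evolved with $K$. It remains a Schwartz function. For every integer $p\ge 1$,

$$\||u_j|^p\,\Omega(t)\|\le C_p,\qquad\|\pi_j\Omega(t)\|\le C. \tag{4.8}$$

To see this, note that every $u_j$-derivative of positive order of the total potential in $K$ is $O(\varepsilon d)$. This gives the second bound. Now let $X$ be a component of $u_j+(t-s)\pi_j/\mu_j$, which is conserved by the free motion in $s$. Commuting $X^p$ with the potential gives $|\frac d{ds}\|X^p\Omega(s)\||\le C_p\sum_{p'<p}\|X^{p'}\Omega(s)\|$. The first bound follows by induction.

Call a configuration *good* if $|u_j|\le d/8$ for all $j$. By (4.8) the other configurations have probability at most $C_pNd^{-2p}$ in $\Omega(t)$. By (4.1) this vanishes faster than any power of $R$.

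To first order, the displacements change $\sum_j\mu_j/|y_j-\bar y_0|$ by

$$Y=\sum_{j\ne0}e_j\cdot u_j,\qquad e_j=-\mu_j\frac{\bar y_j-\bar y_0}{|\bar y_j-\bar y_0|^3},\qquad|e_j|\le C\omega_{0j}.$$

We control $Y$ by a commutator bound of Lieb–Robinson type, using Fourier representations as in [14]. Time arguments on operators will refer to the Heisenberg picture of $K$. Let $B$ be a component of $u_l(s)$ or $\pi_l(s)$, and let $z_j(t)$ be the sum over components of $\|[B,u_j(t)]\|$. These norms are finite by the Dyson series. The Fourier representation of $F$ gives

$$\|[O,F(u/d)]\|\le Cd^{-1}\|[O,u]\| \tag{4.9}$$

for the operators $O$ used below. The integrated Heisenberg equations therefore imply

$$z_j(t)\le C\delta_{jl}+C\Big|\int_s^tdt'\sum_{k\ne j,0}r_{jk}^{-3}\big(z_j(t')+z_k(t')\big)\Big| .$$

We multiply by $\omega_{0j}$, sum over $j$, and use (4.2), (4.3) and Gronwall's inequality. The result is

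$$\|[u_l(s),Y(t)]\|+\|[\pi_l(s),Y(t)]\|\le C\omega_{0l}. \tag{4.10}$$

Let $\langle Y\rangle$ be the expectation of $Y$ in $\Omega(t)$. The vector $\Omega(0)$ is the vacuum of the annihilation operators $(u_l+i\pi_l)/\sqrt2$. The projection onto its orthogonal complement is bounded by the number operator. Thus

$$\|(Y-\langle Y\rangle)\Omega(t)\|^2\le\tfrac12\sum_l\|[u_l+i\pi_l,Y(t)]\,\Omega(0)\|^2\le Cd^{-4}. \tag{4.11}$$

We also need the dependence of $\langle Y\rangle$ on the masses. By Duhamel's formula,

$$\partial_l\langle Y\rangle=\sum_j\partial_le_j\cdot\langle u_j\rangle+i\int_0^tds\,\langle\Omega(0),[(\partial_lK)(s),Y(t)]\,\Omega(0)\rangle .$$

By (4.6), $|\partial_le_j|\le C\delta_{jl}\omega_{0l}+Cr_{0j}^{-3}(\omega_{jl}+\omega_{0l})$. So the first term is at most $C\omega_{0l}$. By (4.8) and (4.10) the same bound holds for the kinetic part of $\partial_lK$. By (4.6), (4.9) and (4.10), its potential part contributes at most

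$$C\sum_{j\ne k}r_{jk}^{-3}\,(d\,\delta_{jl}+\omega_{jl})(\omega_{0j}+\omega_{0k})\le C\varepsilon d\,\omega_{0l}+\frac{C\varepsilon}{d^3|a_l|}.$$

Altogether $|\partial_l\langle Y\rangle|\le C/(d|a_l|)$.

We now define

$$\Theta(t)=\int_0^tds\,\Big(\sum_{j\ne0}\frac{\mu_j}{|\bar y_j-\bar y_0|}+\langle Y\rangle\Big).$$

By (4.6), the $\mu_l$-derivative of the sum differs from $1/|\bar y_l-\bar y_0|$ by at most $C\sum_j\omega_{0j}(\omega_{jl}+\omega_{0l})$. With (4.2) and (4.5) we arrive at

$$|\partial_l(\Theta-t\Lambda_R)|\le\frac C{|a_l|}\Big(\frac1d+\frac R{d^3|a_l|}\Big). \tag{4.12}$$

*Comparison with the exact evolution.* Fix $m$ and $\psi\in C_c^\infty$. Let $\Psi(t)$ be the exact solution for (1.3) in the translated variables. Put $\psi(t)=e^{-iH_St}\psi$ and $\tilde\Psi=e^{iM\Theta}\psi(t)\otimes\Omega(t)$. Then

$$\frac d{dt}\langle\Psi,\chi_\ell\tilde\Psi\rangle=i\langle\Psi,([T,\chi_\ell]+\chi_\ell D)\tilde\Psi\rangle, \tag{4.13}$$

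where $D$ is the multiplication operator

$$D=K_0-K-\sum_im_i\Big(\sum_j\frac{\mu_j}{|x_i-y_j|}-\dot\Theta\Big).$$

The commutator contributes at most $C/\ell$. By (4.7), the probability that $|\bar y_0|\le1$ throughout the time interval tends to one. We restrict to such $\mu$.

On good configurations $K_0=K$. For $|x|\le2\ell$ and large $R$, Taylor's formula gives there

$$\sum_j\frac{\mu_j}{|x_i-y_j|}-\dot\Theta=Y-\langle Y\rangle+\ddot{\bar y}_0\cdot(x_i-\bar y_0)+O\Big(\sum_{j\ne0}\frac{\ell^2+|u_j|^2}{|a_j|^3}\Big).$$

By (4.8) and (4.11), these configurations contribute at most $C(d^{-2}+\ell|\ddot{\bar y}_0|+\varepsilon\ell^2)$ to (4.13).

On the other configurations we let $D$ act on $\Psi$. By the hydrogen bound, the total potential energy in (1.3) is at least minus half the total kinetic energy minus $CN^3$. Energy conservation then bounds the total kinetic energy, and hence each $\|y_j\Psi\|$, by a fixed power of $R$. Hardy's inequality controls the singular terms of $D$, so $\|D\Psi\|$ is also bounded by a fixed power of $R$. This factor is multiplied by the norm of $\tilde\Psi$ outside the good set, which vanishes faster than any power. The contribution therefore tends to zero.

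Since $\chi_\ell\psi(t)\to\psi(t)$, letting first $R$ and then $\ell$ tend to infinity gives $\mathbb E\|\Psi-\tilde\Psi\|^2\to0$. Neither $\Omega$ nor $\Theta$ depends on $m$. As at the end of section 2, we conclude that

$$\|\mathcal E^t_R\rho-\mathbb EZ_\Theta\,\rho(t)\|_1\to0. \tag{4.14}$$

Together with (1.5) this proves the first assertion of the theorem.

*Distribution of the phase.* Let $v_R\to\infty$ and $t\neq0$. The sites with $|a_l|\ge R/2$ carry at least a fixed fraction of $v_R$. Given $\tau$, we can thus choose a set $J$ of them such that the variance of

$$X_R=t\sum_{l\in J}\frac{\mu_l-\mathbb E\mu_l}{|a_l|}$$

tends to $\tau^2$. By Lindeberg's theorem $X_R$ is asymptotically Gaussian. Let $X_R'$ be the conditional expectation of $\Theta$ given the masses outside $J$. It is independent of $X_R$, and $\Delta_R=\Theta-X_R-X_R'$ has conditional mean zero. Applying (4.4) to the masses in $J$ and using (4.12), we get $\mathbb E\Delta_R^2\le C/d^2$. The lemma, (4.14) and $\|\rho(t)\|_M=\|\rho\|_M$ now give (a).

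If $v_R\to v$, then $R/d^3$ is bounded, and the right side of (4.12) is at most $C/(d|a_l|)$ for all $l$. By (4.4), ${\rm Var}(\Theta-t\Lambda_R)\le C/d^2$. The terms of $\Lambda_R$ are at most $C/d$, so $\Theta-\mathbb E\Theta$ converges in law to the centred Gaussian of variance $vt^2$. This gives (b) with $\theta_R=\mathbb E\Theta$. ∎

## Discussion

The total mass is singled out because, in three dimensions, $1/r$ is not square integrable at infinity, whereas $1/r^2$ is. Distant matter therefore records the monopole moment of the system infinitely fast, and all higher moments only at a finite rate. The coordinate conjugate to $M$ is shifted by the time integral of the potential, whose spread diverges. This is an instability of the kind anticipated in [3].

Bargmann's premise now appears as a consequence. A closed loop of boosts and translations acts as some $Z_\theta$, and $\|Z_\theta\rho-\rho\|_M=0$. Under alternative (a) of either theorem we therefore have $\|Z_\theta\mathcal E_R^t\rho-\mathcal E^t_R\rho\|_1\to0$ for $t\neq0$. The centre of the extended Galilei group acts trivially on the evolved states. On the other hand, $\mathcal A$ contains the operators which transfer mass between parts of the system. Coherence relative to a reference body inside the system survives, in agreement with [15] and with the atomic clock examples of [5].

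The rule depends on the state of the surroundings. It holds for a homogeneous lattice gas with independent masses of any fixed non-zero variance. If the mass spectrum is continuous, as in [2], every normalizable one-particle state has a non-zero mass variance. The rule fails for a lattice of equal sharp masses, and for fluctuations with $1<\alpha<2$. The borderline $\alpha=1$ is the Harrison–Zel'dovich spectrum [16], for which the fluctuations of the potential are scale invariant. For a self-gravitating cloud the threshold is $N\sim R^2$, so that what must diverge is the column density.

Exactness requires the limit $R\to\infty$. For a finite ideal gas, (3.5) gives the decoherence time $\hbar/(G|M-M'|\sqrt{v_R})$, with $v_R\simeq4\pi\sigma^2R/d^3$ for independent masses on a lattice. The lost coherence resides in correlations with the masses $\mu_j$, and the total evolution stays unitary. Finally, Theorem 1 holds at fixed density but omits the attraction within the gas, while Theorem 2 includes it but lets the density fall like an arbitrarily small power of $R$. A self-gravitating environment of fixed positive density is not covered by our proofs.
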